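\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{noname}[theorem]{}
\numberwithin{equation}{theorem}

\newcommand{\SB}{\mathscr{B}}
\newcommand{\SE}{\mathscr{E}}
\newcommand{\SF}{\mathscr{F}}
\newcommand{\SG}{\mathscr{G}}
\newcommand{\SI}{\mathscr{I}}
\newcommand{\SL}{\mathscr{L}}
\newcommand{\SM}{\mathscr{M}}
\newcommand{\SN}{\mathscr{N}}
\newcommand{\SO}{\mathscr{O}}
\newcommand{\SP}{\mathscr{P}}
\newcommand{\SQ}{\mathscr{Q}}
\newcommand{\SR}{\mathscr{R}}
\newcommand{\SZ}{\mathscr{S}}
\newcommand{\SV}{\mathscr{V}}
\newcommand{\SW}{\mathscr{W}}
\newcommand{\SX}{\mathscr{X}}
\newcommand{\SY}{\mathscr{Y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
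\newcommand{\WY}{\widetilde{Y}}
\newcommand{\WP}{\widetilde{P}}
\newcommand{\WH}{\widetilde{H}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ext}{\operatorname{Ext}}

\title{Smoothing of ribbons over varieties of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for a ribbon over a smooth projective variety to be smoothable, in terms of deformations of possibly singular double covers. Over a curve, Gonz\'alez showed that one smooth double cover with trace zero module $\SE$ is enough to smooth the ribbons with conormal bundle $\SE$. We prove that this fails in every dimension $n\geq 2$, and that the locus of smoothable ribbons is essentially arbitrary. For every projective variety $W$ there is a smooth $n$--fold $Y\subset\PP^{2n+1}$ such that the smoothable ribbons over $Y$ with conormal bundle $\SO_Y(-1)$ form a cone, with linear vertex, over $W$. When $W$ is empty, the general such ribbon is not a flat limit of reduced schemes.
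\end{abstract}

\maketitle

\section*{Introduction}

Let $Y$ be a smooth irreducible projective variety and $\SE$ a line bundle on $Y$. A ribbon over $Y$ with conormal bundle $\SE$ is a scheme $\WY$ containing $Y$, in which the ideal of $Y$ has square zero and is isomorphic to $\SE$. Such ribbons are parametrized by the vector space $H^1(T_Y\otimes\SE)$, see \cite[\S1]{BE}. We study the question of which of them are limits of smooth varieties.

Fong \cite{Fong} smoothed ribbons over $\PP^1$. Gonz\'alez \cite{Gon} proved that a ribbon of arithmetic genus at least $3$ over any smooth curve is smoothable, provided that $\SE$ is the trace zero module of a smooth irreducible double cover $X\to Y$. His method is to realize the ribbon by a first--order deformation of a map from $X$ to projective space, and then to integrate that deformation. It has been extended to ropes over curves \cite{GGPa} and to a sufficient condition in any dimension \cite{GGPc}. In dimension two, $K3$ carpets have been smoothed over scrolls, Enriques surfaces and minimal rational surfaces \cite{GP,GGPb,BMR}.

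These theorems all give sufficient conditions, and all of them use unobstructedness to integrate the first--order deformation. They leave open what the exact condition is, and whether the existence of the double cover is enough in higher dimension. We answer both questions.

For $0\neq s\in H^0(\SE^{-2})$ let $X_s\overset{\pi}\to Y$ be the double cover, possibly singular, defined by $s$. Let $\SX$ be a deformation of $X_s$ with parameter $t$. A \emph{quotient of order $r$} of $\SX$ is an extension of $\pi$ modulo $t^r$, where $Y$ is allowed to deform. The obstruction to extending it one step further is an element of $H^1(T_Y\otimes\SE)$, which we call the \emph{class} of the quotient (see~\ref{quotient}).

\begin{theorem}\label{A}
The ribbon with class $e\in H^1(T_Y\otimes\SE)$ is smoothable iff there are a nonzero $s\in H^0(\SE^{-2})$, a smoothing $\SX$ of $X_s$ and a quotient of $\SX$, of some order $r\geq1$, with class $e$.
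\end{theorem}

The sufficiency for $r=1$ is the idea of \cite{Fong,Gon,GGPc}, without the projective embedding. It shows that if one cover $X_s$ is smoothable and unobstructed, then all ribbons with conormal bundle $\SE$ are smoothable (Corollary~\ref{unobstructed}). This applies to curves and to ribbons of Calabi--Yau or Fano type (Corollary~\ref{cases}). In these cases smoothability depends on $\SE$ only.

Our main result is that in dimension at least two smoothability depends on the class $e$, and does so in an arbitrary way. This happens even when $\SE^{-1}$ is very ample, so that smooth double covers are plentiful.

\begin{theorem}\label{B}
Let $n\geq2$ and let $W$ be a reduced projective scheme, possibly reducible or empty. There exist a smooth irreducible $n$--fold $Y\subset\PP^{2n+1}$, an embedding $W\subset\PP^m$ with $m\geq 3$ and a surjective linear map
\[
\rho\colon H^1(T_Y(-1))\longrightarrow\CC^{m+1}
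\]
with the following property. The ribbon over $Y$ with conormal bundle $\SO_Y(-1)$ and class $e$ is smoothable iff $\rho(e)=0$ or $[\rho(e)]\in W$.
\end{theorem}

All these ribbons are projective. The smoothings that we construct are algebraic and projective, while the remaining ribbons have no smoothing even in the analytic category. For empty $W$ more is true.

\begin{theorem}\label{C}
For every $n\geq2$ there is a smooth irreducible $n$--fold $Y\subset\PP^{2n+1}$ such that a general ribbon $\WY$ over $Y$ with conormal bundle $\SO_Y(-1)$ is projective and has the following property. For any projective embedding of $\WY$, every irreducible component of the Hilbert scheme through $[\WY]$ parametrizes only everywhere nonreduced schemes.
\end{theorem}

We know of no earlier example of a nonsmoothable ribbon whose conormal bundle is the trace zero module of a smooth irreducible double cover. Theorem~\ref{B} is a statement in the spirit of Vakil's Murphy's law \cite{Vak}. Unlike that law, it describes a global locus and not a germ, and its proof does not use Mn\"ev's theorem.

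The proof goes as follows. A double hyperplane $\WH\subset\PP^{2n+2}$ is a ribbon, and it is smoothed by a pencil of quadrics. We construct a variety $B$ and, for each $u\in\CC^{m+1}$, an orthogonal vector bundle on $B\times\WH$. A deformation of this bundle to $B\times Q$, with $Q$ a quadric, yields a linear projection of $Q$ into a deformation of $W$. If $Q$ is irreducible and $W$ contains neither lines nor conics, the projection is constant, and this forces $[u]\in W$. We take for $Y$ a complete intersection of high degree in the associated quadric bundle, and show that every deformation of a ribbon over $Y$ induces a deformation of all these data. This use of complete intersections is a standard device, for which we follow Ran \cite{Ran91}.

\medskip
\noindent\emph{Conventions.} We work over $\CC$. A \emph{smoothing} of a proper scheme $Z$ is a proper flat holomorphic family over a disc $\Delta$, with coordinate $t$, whose central fiber is $Z$ and whose other fibers are smooth and connected. A smoothing over a pointed affine curve, as in \cite{Gon}, restricts to one of these. We write $\PP(U)$ for the space of lines in $U$. A sheaf is \emph{acyclic} if all its cohomology groups, including $H^0$, vanish.

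\section{Preliminaries}

\begin{noname}\label{class}
Let $\WY$ be a ribbon over a smooth variety $Y$, with its conormal bundle identified with $\SE$. Locally, $\SO_{\WY}\to\SO_Y$ has sections $\sigma_i$ that are algebra homomorphisms. The differences $\sigma_j-\sigma_i$ are derivations $\SO_Y\to\SE$. They form a cocycle whose class $e_{\WY}\in H^1(T_Y\otimes\SE)$ determines $\WY$, and every class occurs \cite[\S1]{BE}.
\end{noname}

\begin{noname}\label{embed}
Let $Y\subset P$ be smooth varieties. Let $\WP$ be a ribbon over $P$ with conormal bundle $\SE$, and $\WY$ a ribbon over $Y$ with conormal bundle $\SE|_Y$. The local extensions $\WY\to\WP$ of the inclusion that induce the identity on conormal bundles form a torsor under $(T_P\otimes\SE)|_Y$. Its class is the difference of the images of $e_{\WY}$ and $e_{\WP}$. So a global extension exists iff these images agree.

Such an extension is a closed immersion, and its ideal fits in an exact sequence
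\begin{equation}\label{ideal}
0\to\SI_{Y,P}\otimes\SE\to\SI_{\WY,\WP}\to\SI_{Y,P}\to0 .
\end{equation}
Locally it is a flat deformation of $Y\subset P$ over $\CC[y]/(y^2)$. Hence it is a regular immersion, and $\SN_{\WY,\WP}$ is an extension of $\SN_{Y,P}$ by $\SN_{Y,P}\otimes\SE$.
\end{noname}

\begin{noname}\label{cover}
Let $Y$ be smooth, irreducible and projective. A nonzero section $s$ of $\SE^{-2}$ makes $\SO_Y\oplus\SE$ into an algebra, whose spectrum we call $X_s\overset{\pi}\to Y$. Locally $X_s$ is the hypersurface $z^2=s$. It is reduced and $\pi$ is generically \'etale. If $\SE\not\simeq\SO_Y$ then $H^0(\SE)=0$, so $X_s$ is connected. If $\SE\simeq\SO_Y$ then $X_s$ is disconnected.
\end{noname}

\begin{noname}\label{stability}
We will use the following stability criterion (cf.\ \cite{Ran91}). Let $f\colon Z\to Z'$ be a morphism of projective schemes, let $\LL_{Z'}$ be the cotangent complex, and define $K$ by the exact triangle $K\to\SO_{Z'}\to Rf_*\SO_Z$. \emph{If $\Ext^2(\LL_{Z'},K)=0$, then every formal deformation of $Z$ over $\CC[[t]]$ maps to some formal deformation of $Z'$ by a morphism extending $f$.}

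Indeed, the hypothesis says that
\[
\Ext^i(\LL_{Z'},\SO_{Z'})\to\Ext^i(Lf^*\LL_{Z'},\SO_Z)
\]
is surjective for $i=1$ and injective for $i=2$. We argue order by order, with the obstruction theory of \cite[III.2]{Ill}. The obstruction to lifting the target has the same image in $\Ext^2(Lf^*\LL_{Z'},\SO_Z)$ as the obstruction to lifting the source, so it vanishes. The obstruction to lifting $f$ then lies in $\Ext^1(Lf^*\LL_{Z'},\SO_Z)$, and it is removed by changing the lift of the target.
\end{noname}

\section{Deformations of ribbons and deformations of double covers}

In this section $Y$ is a smooth irreducible projective variety of any dimension.

\begin{noname}\label{quotient}
Let $\SX\to\Delta$ be a deformation of $X=X_s$, and let $X_r\subset\SX$ be the subspace defined by $t^r$. Choose local coordinates $x$ at a point of $Y$ and lift them to functions on $\SX$ near the fiber of $\pi$. Then $(x,t)$ is a finite flat map of degree $2$ onto a polydisc, and it presents $\SX$ as a hypersurface
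\[
z^2=\sigma(x,t).
\]
We call such a presentation a \emph{chart}. A \emph{quotient of order $r$} of $\SX$ is a sheaf of subalgebras $\SR\subset\pi_*\SO_{X_r}$ which, near each point of $Y$, consists of the functions of $(x,t)$ in some chart. Such a chart is \emph{adapted} to $\SR$. The only quotient of order $1$ is $\SO_Y$.

Cover $Y$ by adapted charts, and let $\SR_i\subset\pi_*\SO_{X_{r+1}}$ be the algebra of functions of $(x,t)$ in the $i$--th chart. Given a local function $g$ on $Y$, choose lifts $g_i\in\SR_i$ and $g_j\in\SR_j$ that agree modulo $t^r$, and put
\begin{equation}\label{xi}
\xi_{ij}(g)=\frac{g_j-g_i}{t^r}\ \in\ \pi_*\SO_X/\SO_Y=\SE .
\end{equation}
Since $\SR_i$ and $\SR_j$ agree modulo $t^r$, we have $t\SR_i=t\SR_j$. Also, the elements of $\SR_j$ divisible by $t^r$ are those of $t^r\SO_Y$. Hence \eqref{xi} does not depend on the lifts. The $\xi_{ij}$ form a cocycle of derivations. Its class in $H^1(T_Y\otimes\SE)$ is the \emph{class of $\SR$}.
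\end{noname}

\begin{proposition}\label{pinch}
Let $\SR$ be a quotient of order $r\geq1$ of $\SX$, with class $e$. There are a proper flat family $\SY\to\Delta$, whose central fiber is the ribbon with conormal bundle $\SE$ and class $e$, and a finite morphism $\SX\to\SY$ that is an isomorphism over $t\neq0$.
\end{proposition}

\begin{proof}
As a topological space, $\SY$ is obtained from $\SX$ by identifying the points in each fiber of $\pi$. Its structure sheaf consists of the holomorphic functions on $\SX$ whose restriction to $X_r$ lies in $\SR$. In an adapted chart these are the functions $a(x,t)+t^rb(x,t)z$. So, with $y=t^rz$, the ringed space $\SY$ is locally the hypersurface
\begin{equation}\label{local}
y^2=t^{2r}\sigma(x,t).
\end{equation}
Therefore $\SY$ is a complex space, flat and proper over $\Delta$, and its central fiber is a ribbon $\WY$ over $Y$.

We have $t^{r+1}\SO_{\SX}\subset t\SO_{\SY}$. Thus multiplication by $t^r$ defines a map $\pi_*\SO_X\to\SO_{\WY}$, and by \eqref{local} it identifies $\SE$ with the ideal of $Y$. For the same reason, $g\mapsto g_i$ defines a local section $\sigma_i$ of $\SO_{\WY}\to\SO_Y$. By \eqref{xi} we have $\sigma_j-\sigma_i=\xi_{ij}$, so $e_{\WY}=e$.
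\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The condition is sufficient by Proposition~\ref{pinch}.

Conversely, take a smoothing of the ribbon, and let $\SY$ be its pullback by $t\mapsto t^2$. A deformation of a hypersurface germ is a hypersurface germ. By Weierstrass preparation and completing the square, $\SY$ is locally given by $y^2=f(x,t)$, where $f$ is even in $t$ and $f(x,0)=0$. The general fiber is reduced, so $f\neq0$. Write $f=t^{2r}\sigma$ with $r\geq1$ and $\sigma(x,0)\not\equiv0$.

The hypersurface $z^2=\sigma$ maps finitely to $\SY$ by $y=t^rz$, and isomorphically over $t\neq0$. It is smooth for $t\neq0$ and has reduced central fiber, so it is normal. Hence these hypersurfaces are the local pieces of the normalization $\SX$ of $\SY$. The integer $r$ is the least exponent such that $t^r$ annihilates $\SO_{\SX}/\SO_{\SY}$. It is locally constant along $Y$, hence constant.

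The central fiber $X$ of $\SX$ is reduced, so it maps to $Y$, and it is a flat double cover of $Y$. The image $\SR$ of $\SO_{\SY}$ in $\SO_{\SX}/(t^r)$ is a quotient of order $r$, and $\SY$ is the family that Proposition~\ref{pinch} attaches to $\SR$. Therefore the trace zero module of $X$ is identified with $\SE$, so that $X=X_s$ for some $s\neq0$, and the class of $\SR$ is $e$.
\end{proof}

\begin{cor}\label{unobstructed}
Assume that, for some nonzero $s\in H^0(\SE^{-2})$, the cover $X_s$ is smoothable and has smooth Kuranishi space. Then every ribbon over $Y$ with conormal bundle $\SE$ is smoothable.
\end{cor}

\begin{proof}
A local derivation $z\xi\colon\SO_Y\to\SE$, with $\xi$ a vector field on $Y$, extends to the vector field $z\xi+\frac12\xi(s)\partial_z$ on $X_s$. The extension is unique, because $X_s$ is reduced and $\pi$ is generically \'etale. So a cocycle representing a given class $e$ lifts to a cocycle of vector fields on $X_s$. It defines a first--order deformation of $X_s$ whose quotient of order $1$ has class $e$.

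Let $v$ be the corresponding tangent vector to the Kuranishi space $M$ \cite{Gra}. The singular fibers lie over a closed analytic subset of $M$, which is proper because $X_s$ is smoothable. As $M$ is smooth, there is an arc $tv+t^2w$ not contained in this subset. It induces a smoothing of $X_s$ to which Theorem~\ref{A} applies with $r=1$.
\end{proof}

\begin{cor}\label{cases}
Let $\WY$ be a ribbon over $Y$ with conormal bundle $\SE$. If $\WY$ is smoothable, then $H^0(\SE^{-2})\neq0$ and $\SE\not\simeq\SO_Y$. These conditions are also sufficient in each of the following cases:
\begin{enumerate}
\item $Y$ is a curve;
\item some $X_s$ is smooth, and $\omega_Y\otimes\SE^{-1}$ is either torsion or anti--ample.
\end{enumerate}
\end{cor}

\begin{proof}
Necessity follows from Theorem~\ref{A} and~\ref{cover}. For sufficiency we use Corollary~\ref{unobstructed}. In (1), $X_s$ is a connected reduced curve with planar singularities, so it is unobstructed and smoothable. In (2), $\omega_{X_s}=\pi^*(\omega_Y\otimes\SE^{-1})$ is torsion or anti--ample. So $X_s$ is unobstructed, by the Bogomolov--Tian--Todorov theorem in the form of \cite{Ran92} or by Nakano vanishing.
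\end{proof}

\section{Ribbons over quadric bundles}

From now on we fix $n\geq2$ and a reduced projective scheme $W$. We first express $W$ as the zero locus of a cup product.

\begin{lemma}\label{quadrics}
There are a vector space $U$ of dimension $m+1\geq4$, an embedding $W\subset\PP(U)$ and a subspace $I\subset\Sym^2U^*$ of dimension $m+1$ such that:
\begin{enumerate}
\item $W$ contains no curve of degree $1$ or $2$;
\item the set of common zeros of $I$ is $W$;
\item $I$ contains no nonzero square.
\end{enumerate}
\end{lemma}

\begin{proof}
After a Veronese embedding of high degree, $W\subset\PP^{m_0}$ satisfies (1) and is cut out by quadrics. Regard $\PP^{m_0}$ as a linear subspace of $\PP^m$, and let $J$ be the space of quadrics of $\PP^m$ containing $W$. Its zero set is $W$, and $\dim J\geq\binom{m-m_0+1}{2}\geq 2m+2$ for large $m$. Let $I\subset J$ be a general subspace of dimension $m+1$. It has no zeros on the $m$--dimensional variety $\PP^m\setminus W$. The squares form a subvariety of $\PP(J)$ of dimension at most $m$, so $\PP(I)$ misses them.
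\end{proof}

\begin{noname}\label{base}
Let $\Lambda=I^{\perp}\subset\Sym^2U$, and let $\widehat W\subset U$ be the affine cone over $W$, origin included. Then
\[
u^2\in\Lambda\iff u\in\widehat W,\qquad\qquad \dim\Lambda=\tbinom{m+1}{2}=h^0(\SO_{\PP^2}(m-1)).
\]
By Lemma~\ref{quadrics}(3), $\Lambda$ is a base point free system of quadrics on $\PP(U^*)$. Let
\[
B\subset\PP^2\times\PP(U^*)
\]
be the hypersurface of bidegree $(m-1,2)$ defined by a general element $F$ of $H^0(\SO_{\PP^2}(m-1))\otimes\Lambda$. It is smooth by Bertini's theorem, and $F$ is an isomorphism $H^0(\SO_{\PP^2}(m-1))^*\to\Lambda$. Let $G$ be the restriction to $B$ of the rank two bundle $\Omega_{\PP^2}\boxtimes\SO(1)$.
\end{noname}

\begin{lemma}\label{cohomology}
Each of $\SO_B$, $G$ and $\wedge^2G$ has cohomology in one degree only, namely
\[
H^0(\SO_B)=\CC,\qquad H^1(G)=U,\qquad H^2(\wedge^2G)=\Sym^2U/\Lambda .
\]
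For $u\in H^1(G)$, the cup product $u\wedge u\in H^2(\wedge^2G)$ vanishes iff $u\in\widehat W$.
\end{lemma}

\begin{proof}
On $\PP^2\times\PP(U^*)$ the sheaves $\SO(1-m,-2)$ and $\Omega_{\PP^2}(1-m)\boxtimes\SO(-1)$ are acyclic. This gives the first two assertions, with $H^1(G)=H^1(\Omega_{\PP^2})\otimes U$. For the third we use
\[
0\to\SO(-m-2,0)\overset{F}\to\SO(-3,2)\to\wedge^2G\to0 .
\]
The first two sheaves have only $H^2$. The map between these groups is $F\colon H^0(\SO_{\PP^2}(m-1))^*\to\Sym^2U$, which is injective with image $\Lambda$. Finally, the square of a generator of $H^1(\Omega_{\PP^2})$ generates $H^2(\Omega^2_{\PP^2})$. So $u\wedge u$ is the class of $u^2$, up to a fixed nonzero scalar.
\end{proof}

\begin{noname}\label{orthogonal}
Let $\SG$ be a rank two bundle on a separated noetherian $\CC$--scheme. An \emph{orthogonal extension} of $\SG$ is a rank five bundle $\SF$ with a nondegenerate quadratic form, together with an embedding of $\SG$ as an isotropic subbundle and an isometry $\SG^\perp/\SG\simeq\SO$. It has an invariant $\alpha(\SF)\in H^1(\SG)$, the class of
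\[
0\to\SG\to\SG^\perp\to\SO\to0 .
\]
On affine open sets $\SF$ is isomorphic to the split extension $\SF_0=\SG\oplus\SO\oplus\SG^*$. The automorphisms of $\SF_0$ as an orthogonal extension form the unipotent group with Lie algebra $\SG\oplus\wedge^2\SG\subset\wedge^2\SF_0=\mathfrak{so}(\SF_0)$. In exponential coordinates its law is
\[
(a,b)(a',b')=(a+a',\ b+b'+\tfrac12\,a\wedge a'),
\]
and $(a,b)$ acts on $\SG\oplus\SO$ by $1\mapsto1+a$. So orthogonal extensions are given by cochains $(a_{ij},b_{ij})$ with
\begin{equation}\label{cocycle}
a_{ij}+a_{jk}=a_{ik},\qquad b_{ij}+b_{jk}+\tfrac12\,a_{ij}\wedge a_{jk}=b_{ik},
\end{equation}
and $(a_{ij})$ represents $\alpha(\SF)$. In particular
\begin{equation}\label{square}
\alpha(\SF)\wedge\alpha(\SF)=0\quad\text{in } H^2(\wedge^2\SG).
\end{equation}
The isotropic lines in $\SF$ form a bundle $p$ of smooth quadric threefolds, which we call the \emph{quadric bundle} of $\SF$. It satisfies $Rp_*\SO=\SO$ and $Rp_*T_p=\wedge^2\SF$, where $T_p$ is the relative tangent bundle.
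\end{noname}

\begin{noname}\label{Pu}
Let $x_0,\dots,x_{2n+1},y$ be a basis of $V=H^0(\SO_{\PP^{2n+2}}(1))$. Let $H$ and $\WH$ be the subschemes of $\PP^{2n+2}$ defined by $y$ and by $y^2$. On the product of $B$ with a subscheme of $\PP^{2n+2}$, twists will always refer to the second factor. For instance $G(1)=G\boxtimes\SO(1)$.

Let $p\colon P\to B\times H$ be the quadric bundle of the split orthogonal extension of $G(1)$, and let $L$ be the pullback to $P$ of $\SO_H(1)$. Then $P$ is a smooth irreducible projective variety.

Given $u\in U=H^1(G)$, represent it by a cocycle $(u_{ij})$ on an affine cover $(B_i)$ of $B$. As $y^2=0$ on $\WH$, the cochain $(yu_{ij},0)$ satisfies \eqref{cocycle} on $B\times\WH$. It defines an orthogonal extension $\SF_u$ of $G(1)$, with
\[
\alpha(\SF_u)=u\otimes y\ \in\ U\otimes V=H^1(B\times\WH,G(1)).
\]
Let $\WP_u\to B\times\WH$ be its quadric bundle. It is a projective ribbon over $P$ with conormal bundle $L^{-1}$.
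\end{noname}

\begin{proposition}\label{allribbons}
The map $u\mapsto e_{\WP_u}$ is a linear isomorphism $U\to H^1(T_P\otimes L^{-1})$.
\end{proposition}

\begin{proof}
On $B\times H$ we have
\[
Rp_*(T_p\otimes L^{-1})=(\wedge^2G)(1)\oplus G\oplus (G\otimes G^*)(-1)\oplus G^*(-2)\oplus(\wedge^2G^*)(-3).
\]
The last three summands are acyclic, and the first has no $H^1$ by Lemma~\ref{cohomology}. So $H^1(T_p\otimes L^{-1})=U$. The ribbon $\WH$ is split. Hence $\WP_u$ is split over each $B_i$, and these pieces are glued by the vertical vector fields $yu_{ij}$. So the map in the statement is, up to sign, the natural map
\[
H^1(T_p\otimes L^{-1})\to H^1(T_P\otimes L^{-1}).
\]

By the K\"unneth formula, $H^1(T_{B\times H}(-1))=0$, and $H^0(T_{B\times H}(-1))$ is spanned by the $\partial/\partial x_i$. The first fact gives surjectivity. For injectivity we must lift each $\partial/\partial x_i$ to a section of $T_P\otimes L^{-1}$. Now $P$ is the quotient of $P_0\times(\CC^{2n+2}\setminus0)$ by a diagonal action of $\CC^*$, where $P_0\to B$ is the quadric bundle of $G\oplus\SO\oplus G^*$. On this product $\partial/\partial x_i$ is a vector field of weight $-1$, and it descends to the required lift.
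\end{proof}

\section{Embedding of ribbons over complete intersections}

\begin{noname}\label{Y}
Consider the following finite list of bundles on $P$:
\begin{equation}\label{list}
T_P,\quad T_P\otimes L^{-1},\quad L^{-1},\quad\SO_P,\quad L,\quad L^2 .
\end{equation}
By Serre vanishing and duality there is a very ample line bundle $A$ on $P$ such that $H^1(A)=H^1(A\otimes L^{-1})=0$ and
\[
H^i(\SV\otimes A^{-j})=0\quad\text{for all }\SV\text{ in \eqref{list}},\ i<\dim P,\ j\geq1 .
\]
Let $Y\subset P$ be the intersection of $c=\dim P-n$ general members of $|A|$. It is smooth of dimension $n$.
\end{noname}

\begin{lemma}\label{vanishing}
With this notation:
\begin{enumerate}
\item $H^i(\SV\otimes\SI_{Y,P})=0$ for $i\leq n$ and $\SV$ in \eqref{list}, and in particular $Y$ is connected;
\item $H^1(\SN_{Y,P})=H^1(\SN_{Y,P}\otimes L^{-1})=0$;
\item the projection $Y\to H=\PP^{2n+1}$ is a closed immersion.
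\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Koszul resolution it is enough that $H^{i+j-1}(\SV\otimes A^{-j})=0$ for $1\leq j\leq c$. This holds because $i+j-1<n+c=\dim P$.

(2) We have $\SN_{Y,P}=A|_Y^{\oplus c}$. So it is enough that $H^{1+j}(A^{1-j}\otimes L^{-a})=0$ for $0\leq j\leq c$ and $a=0,1$. For $j=0$ this is an assumption on $A$. For $j=1$ the group is $H^2(B\times H,\SO(-a))=0$. For $j\geq2$ it holds because $1+j\leq c+1<\dim P$.

(3) The subschemes of length two in the fibers of the smooth morphism $P\to H$ form a family of dimension $2\dim P-(2n+1)=2c-1$. Each imposes $2c$ independent conditions on $c$ sections of $A$. So $Y$ contains none of them.
\end{proof}

We regard $Y$ as a subvariety of $\PP^{2n+1}$, so that $L|_Y=\SO_Y(1)$. By Lemma~\ref{vanishing}(1) and Proposition~\ref{allribbons}, we may define $\rho$ as the composition
\[
\rho\colon H^1(T_Y(-1))\to H^1((T_P\otimes L^{-1})|_Y)\simeq H^1(T_P\otimes L^{-1})\simeq U .
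\]
It is surjective by Lemma~\ref{vanishing}(2).

\begin{proposition}\label{ambient}
Let $\WY$ be the ribbon over $Y$ with conormal bundle $\SO_Y(-1)$ and class $e$, and let $u=\rho(e)$.
\begin{enumerate}
\item The inclusion $Y\subset P$ extends to a regular closed immersion $\WY\subset\WP_u$, and $H^1(\SN_{\WY,\WP_u})=0$. In particular $\WY$ is projective.
\item Every formal deformation of $\WY$ over $\CC[[t]]$ is a closed formal subscheme of a formal deformation of $\WP_u$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from~\ref{embed}, the definition of $\rho$ and Lemma~\ref{vanishing}(2).

For (2), by~\ref{stability} and \eqref{ideal}, it suffices to prove that $\Ext^2(\LL_{\WP_u},\SM)=0$ for the $\SO_P$--modules $\SM=\SI_{Y,P}$ and $\SM=\SI_{Y,P}\otimes L^{-1}$. The scheme $\WP_u$ is smooth over the hypersurface $\WH$. So the derived restriction of $\LL_{\WP_u}$ to $P$ has two cohomology sheaves. In degree $-1$ it is $L^{-2}$, and in degree $0$ it is an extension of $\Omega_P$ by $L^{-1}$. Thus we need the vanishing of
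\[
H^2(T_P\otimes\SM),\qquad H^2(L\otimes\SM),\qquad H^1(L^2\otimes\SM).
\]
As $n\geq2$, this is contained in Lemma~\ref{vanishing}(1).
\end{proof}

\section{Smoothing}

We keep the notation of Proposition~\ref{ambient}. We first construct the smoothings.

\begin{proposition}\label{sufficient}
If $u\in\widehat W$, then $\WY$ has a projective smoothing over a smooth pointed affine curve.
\end{proposition}

\begin{proof}
By Lemma~\ref{cohomology} we have $u\wedge u=0$, so there is a cochain $(b_{ij})$ on $B$ such that $(u_{ij},b_{ij})$ satisfies \eqref{cocycle}. Then $(yu_{ij},y^2b_{ij})$ defines an orthogonal extension of $G(1)$ on $B\times\PP^{2n+2}$, whose restriction to $B\times\WH$ is $\SF_u$. Its quadric bundle $Z$ is a smooth projective variety. In $Z$, the divisor $y=0$ is $P$ and the divisor $y^2=0$ is $\WP_u$.

Choose a quadratic form $s(x_0,\dots,x_{2n+1})$ that cuts out a smooth divisor on $Y$. The equation $y^2=ts$ defines a subscheme of $Z\times\mathbb{A}^1$, flat over $\mathbb{A}^1$, with central fiber $\WP_u$. By Proposition~\ref{ambient}(1), its relative Hilbert scheme is smooth over $\mathbb{A}^1$ at $[\WY]$, see \cite[I.2]{Kol}. So, over an \'etale neighborhood $T$ of $0\in\mathbb{A}^1$, it contains a flat family $\SY$ with central fiber $\WY$.

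Near a point of $Y$, the scheme $\SY$ is defined in $Z\times T$ by $y^2=ts$ and by $c$ functions lifting local equations of $Y$ in $P$. These $c$ functions define a manifold with local coordinates $(w,y,t)$, where $w$ restricts to coordinates on $Y$. In it $\SY$ is the hypersurface $y^2=t\,s(w,y,t)$. At a singular point of a fiber with $t\neq0$ we would have $\partial_ws=0$ and $2y=t\,\partial_ys$, hence also $4s=t(\partial_ys)^2$. A limit of such points as $t\to0$ would be a singular point of the divisor $s=0$ on $Y$. Therefore the fibers near the central one are smooth. They are connected because $h^0(\SO_{\WY})=1$.
\end{proof}

We now show that there are no other smoothings. Let $R=\CC[[t]]$. The subscript $\eta$ denotes the geometric generic fiber over $R$.

\begin{proposition}\label{necessary}
Every formal deformation of $\WY$ over $R$ is the completion of a flat projective $R$--scheme $\SY$. Moreover:
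\begin{enumerate}
\item if $\SY_\eta$ is smooth, then $u\in\widehat W$;
\item if $W$ is empty and $\SY_\eta$ has a smooth point, then $u=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the ambient spaces deform.}
By Proposition~\ref{ambient}(2), the given deformation is contained in a formal deformation of $\WP_u$. The derived direct image of $\SO_{\WP_u}$ on $B$ is $\SO_B$. So by~\ref{stability} this deformation of $\WP_u$ maps to a formal deformation of $B$. The structure sheaves of $\WP_u$ and $B$ have no higher cohomology, so all line bundles on them lift. By Grothendieck's existence theorem we obtain flat projective $R$--schemes and morphisms
\[
\SY\subset\SP\to\SB,\qquad\text{with central fiber}\qquad \WY\subset\WP_u\to B .
\]

Let $\SL$ be a line bundle on $\SP$ lifting the pullback of $\SO_{\WH}(1)$. On the central fiber, $\SL$ and $\SL^2$ have no higher cohomology, and their spaces of sections are $V$ and $\Sym^2V/\CC y^2$. Hence the sections of $\SL$ define a morphism from $\SP$ to a quadric $\SQ\subset\PP^{2n+2}_R$ with central fiber $\WH$. Put $\SZ=\SB\times_R\SQ$. The morphism $p\colon\SP\to\SZ$ deforms $\WP_u\to B\times\WH$. By the fiberwise criterion and properness, $p$ is smooth and $\SY\subset\SP$ is a regular immersion.

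\emph{Step 2: the orthogonal extension deforms.}
Lift the relative hyperplane bundle of the quadric bundle $\WP_u$ to a line bundle $\SM$ on $\SP$. By cohomology and base change, $\SF=(p_*\SM)^*$ is a vector bundle lifting $\SF_u$, and the kernel of the surjection $\Sym^2\SF^*\to p_*\SM^2$ is a line bundle. On the central fiber this line bundle is generated by the quadratic form of $\SF_u$. Since $H^1(\SO_{B\times\WH})=0$, the generator lifts. Thus $\SF$ has a nondegenerate quadratic form lifting that of $\SF_u$.

The sheaves $\SO_{\WH}(-1)$ and $\SO_{\WH}(-2)$ are acyclic. The bundle $\mathscr{H}om(G(1),\SF_u/G(1))$ is an extension of $(G^*\otimes G^*)(-2)$ by $G^*(-1)$, so it is acyclic too. Hence $G(1)$ lifts to a subbundle $\SG\subset\SF$. This subbundle is isotropic, because $\Sym^2\SG^*$ has no sections on the central fiber, and so has none on $\SZ$. The line bundle $\SG^\perp/\SG$ has a generator lifting the given one. The value of the form on it lies in $1+tR$, so it can be normalized to $1$. Therefore $\SF$ is an orthogonal extension of $\SG$ lifting $\SF_u$.

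\emph{Step 3: a linear map.}
The bundle $\SG(-1)$ is trivial on the closed fibers $\WH$ of $\SZ\to\SB$, and $H^0(\SO_{\WH})=\CC$, $H^1(\SO_{\WH})=0$. By cohomology and base change, $\SG=G_R\boxtimes\SO_{\SQ}(1)$ for a bundle $G_R$ on $\SB$ lifting $G$. By Lemma~\ref{cohomology}, the modules
\[
U_R=H^1(\SB,G_R),\qquad N_R=H^2(\SB,\wedge^2G_R)
\]
are free, with reductions $U$ and $\Sym^2U/\Lambda$. The other cohomology groups of $G_R$ and $\wedge^2G_R$ vanish. The quadratic map $\kappa\colon U_R\to N_R$, $v\mapsto v\wedge v$, defines a closed subscheme $\SW\subset\PP(U_R)$. The support of its central fiber is $W$.

By the K\"unneth formula, $\alpha=\alpha(\SF)$ is an element of $U_R\otimes_{\CC}V$ with
\begin{equation}\label{reduction}
\alpha\equiv u\otimes y\pmod t .
\end{equation}
View $\alpha$ as a linear map from $V^*\otimes R$ to $U_R$. Under the isomorphism $H^2(\wedge^2\SG)=N_R\otimes_RH^0(\SO_{\SQ}(2))$, the product $\alpha\wedge\alpha$ is the restriction of $\kappa\circ\alpha$ to $\SQ$. It vanishes by \eqref{square}. Consequently
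\begin{equation}\label{key}
\alpha\ \text{maps the affine cone over }\SQ_\eta\text{ into the affine cone over }\SW_\eta .
\end{equation}

\emph{Step 4: conclusion.}
Since $\SY\subset\SP$ is a regular immersion, $\SP_\eta$ is smooth at every smooth point of $\SY_\eta$. Since $\SP\to\SQ$ is smooth, such a point maps to a smooth point of $\SQ_\eta$.

In case (2), the quadric $\SQ_\eta$ is therefore reduced, and its points span $\PP^{2n+2}$. The scheme $\SW$ is empty, because it is proper over $R$ and has empty central fiber. So \eqref{key} gives $\alpha=0$, and $u=0$ by \eqref{reduction}.

In case (1), the image of $\SY_\eta$ in $\PP^{2n+2}$ misses the singular locus of $\SQ_\eta$. This image has dimension $n\geq2$, because $\SL$ is ample on $\SY$ by Lemma~\ref{vanishing}(3). The singular locus is a linear space whose codimension is the rank of $\SQ_\eta$. Hence that rank is at least $3$.

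Suppose that $\alpha$ has rank at least $2$. A general plane meets $\SQ_\eta$ in a smooth conic, and the restriction of $\alpha$ to the plane has rank $2$ or $3$. So the image of the conic is a line or a conic, and it lies in $\SW_\eta$ by \eqref{key}. It specializes to a curve of degree at most $2$ in $W$, contrary to Lemma~\ref{quadrics}(1).

Thus $\alpha$ has rank at most $1$. We may assume $u\neq0$. By \eqref{reduction} we can then write $\alpha=v\otimes\ell$, where $v\in U_R$ reduces to $u$ and $\ell$ is a linear form reducing to $y$. As $\ell$ does not vanish identically on $\SQ_\eta$, \eqref{key} gives $\kappa(v)=0$. Reducing modulo $t$ we get $u\wedge u=0$, that is, $u\in\widehat W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Take the embedding of $W$ from Lemma~\ref{quadrics}, and $Y$ and $\rho$ from Section~4. If $\rho(e)\in\widehat W$, the ribbon is smoothable by Proposition~\ref{sufficient}.

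Conversely, take a smoothing of the ribbon. By GAGA it induces a formal deformation of the scheme $\WY$, and hence a projective $R$--scheme $\SY$ as in Proposition~\ref{necessary}. On the smoothing, the $n$--th Fitting ideal of the relative differentials vanishes only on the central fiber. By the Nullstellensatz and compactness, it contains some power $t^a$ near that fiber. So on $\SY$ we have $t^a\in\mathrm{Fitt}_n(\Omega_{\SY/R})+(t^{a+1})$. By Nakayama's lemma and properness, $t^a\in\mathrm{Fitt}_n(\Omega_{\SY/R})$. Therefore $\SY_\eta$ is smooth, and $\rho(e)\in\widehat W$ by Proposition~\ref{necessary}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Take $W$ empty and $\rho(e)\neq0$, which holds for general $e$. The ribbon $\WY$ is projective by Proposition~\ref{ambient}(1). Suppose that some member of a component of the Hilbert scheme through $[\WY]$ is reduced at some point. Then it has a smooth point, and so does the general member of that component. Joining $[\WY]$ to a general member by a curve, we get a flat projective $R$--scheme with central fiber $\WY$ whose geometric generic fiber has a smooth point. This contradicts Proposition~\ref{necessary}(2).
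\end{proof}

\begin{thebibliography}{GGP08b}

\bibitem[BMR21]{BMR} P.~Bangere, J.~Mukherjee and D.~Raychaudhury, \emph{$K3$ carpets on minimal rational surfaces and their smoothings}, Internat. J. Math. \textbf{32} (2021).

\bibitem[BE95]{BE} D.~Bayer and D.~Eisenbud, \emph{Ribbons and their canonical embeddings}, Trans. Amer. Math. Soc. \textbf{347} (1995), 719--756.

\bibitem[Fon93]{Fong} L.-Y.~Fong, \emph{Rational ribbons and deformation of hyperelliptic curves}, J. Algebraic Geom. \textbf{2} (1993), 295--307.

\bibitem[GGP08a]{GGPa} F.~J.~Gallego, M.~Gonz\'alez and B.~P.~Purnaprajna, \emph{Deformation of finite morphisms and smoothing of ropes}, Compos. Math. \textbf{144} (2008), 673--688.

\bibitem[GGP08b]{GGPb} F.~J.~Gallego, M.~Gonz\'alez and B.~P.~Purnaprajna, \emph{$K3$ double structures on Enriques surfaces and their smoothings}, J. Pure Appl. Algebra \textbf{212} (2008), 981--993.

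\bibitem[GGP10]{GGPc} F.~J.~Gallego, M.~Gonz\'alez and B.~P.~Purnaprajna, \emph{An infinitesimal condition to deform a finite morphism to an embedding}, arXiv:1007.3297.

\bibitem[GP97]{GP} F.~J.~Gallego and B.~P.~Purnaprajna, \emph{Degenerations of $K3$ surfaces in projective space}, Trans. Amer. Math. Soc. \textbf{349} (1997), 2477--2492.

\bibitem[Gon06]{Gon} M.~Gonz\'alez, \emph{Smoothing of ribbons over curves}, J. Reine Angew. Math. \textbf{591} (2006), 201--235; arXiv:math/0302053.

\bibitem[Gra74]{Gra} H.~Grauert, \emph{Der Satz von Kuranishi f\"ur kompakte komplexe R\"aume}, Invent. Math. \textbf{25} (1974), 107--142.

\bibitem[Ill71]{Ill} L.~Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.

\bibitem[Kol96]{Kol} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Ran91]{Ran91} Z.~Ran, \emph{Stability of certain holomorphic maps}, J. Differential Geom. \textbf{34} (1991), 37--47.

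\bibitem[Ran92]{Ran92} Z.~Ran, \emph{Deformations of manifolds with torsion or negative canonical bundle}, J. Algebraic Geom. \textbf{1} (1992), 279--291.

\bibitem[Vak06]{Vak} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\end{thebibliography}

\end{document}
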